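\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\res}{{\restriction}}

\title[Bounding, splitting, and distributivity]
{On separating the bounding, splitting, and distributivity numbers:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Dow and Shelah proved the consistency of
$\omega_1<\mathfrak h<\mathfrak b<\mathfrak s$, of
$\omega_1<\mathfrak h<\mathfrak s<\mathfrak b$, and of the existence
of an $(\mathfrak h,\mathfrak s)$-shattering family with
$\omega_1<\mathfrak h<\mathfrak s<\cf(\mathfrak c)=\mathfrak c$.
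We obtain all three results from one short, self-contained
construction. It iterates along a family of sets that is linearly
ordered only below each coordinate, has a single inductive
hypothesis, and needs no $\square$-sequence.
\end{abstract}
\maketitle

\section{Introduction}

We begin by fixing the definitions. Write $a\subseteq^* b$ when
$a\setminus b$ is finite, and $f\leq^* g$ when $f(n)\leq g(n)$ for all
but finitely many $n$. A set $x$ \textit{splits} $b$ if $b\cap x$ and
$b\setminus x$ are both infinite. Then $\mathfrak s$ is the least
number of sets needed to split every member of $[\omega]^\omega$, and
$\mathfrak b$ is the least size of a $\leq^*$-unbounded subset of
$\omega^\omega$. The cardinal $\mathfrak h$ is the least number of
dense open subsets of $([\omega]^\omega,\subseteq^*)$ with empty
intersection. Finally, $\mathfrak p$ is the least number of generators
of a free filter on $\omega$ with no infinite $\subseteq^*$-lower bound
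(pseudo-intersection). Balcar, Pelant and Simon \cite{BPS80} proved that
\[
 \mathfrak p\leq\mathfrak h\leq
 \min\{\mathfrak b,\mathfrak s,\cf(\mathfrak c)\}.
\]
Apart from textbook facts on forcing and absoluteness \cite{Jech},
these inequalities are all that we use without proof.

The consistency of $\mathfrak s<\mathfrak b$ is proved in
\cite{BaumDordal} and that of $\mathfrak b<\mathfrak s$ in
\cite{Boulder}. Fischer and Stepr\=ans \cite{FischerSteprans} obtained
$\mathfrak b=\kappa$ and $\mathfrak s=\kappa^+$. Brendle and Fischer
\cite{BrendleFischer} obtained arbitrary regular values
$\mathfrak b<\mathfrak s$ with the matrix iterations of Blass and
Shelah \cite{BlassShelah}. Dow and Shelah then showed that
$\mathfrak h$ can lie strictly between $\omega_1$ and both of these
cardinals, in either order \cite{DS}*{Theorems 4.1 and 4.2}. They also
introduced $(\kappa,\lambda)$-shattering families and forced one with
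$\mathfrak h=\kappa$ and $\mathfrak s=\lambda=\kappa^+$
\cite{DS}*{Theorem 5.7}. The first two proofs draw on the preservation
theory of matrix iterations. The third is a separate and much longer
construction, based on \cite{DSpseudo}, with a
$\square_\kappa$-sequence, Laver forcing over Ramsey ultrafilters, and
ten inductive conditions.

We prove these three results, for the same ranges of cardinals, as
Theorems \ref{main1}, \ref{main2} and \ref{main3}. There are two
simplifications. The first is to express complete embeddability and
the preservation of reals by one density condition. Each step of the
iteration is then checked once, and ultrafilters are extended by one
compactness argument that does not distinguish successor from limit
stages. The second is to notice that this argument needs the
intermediate models to form a chain only at one coordinate at a time.
The chains at different coordinates need not be aligned. Hence the
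$\square$-sequence can be dropped, and the third theorem comes from the
same construction as the first, with a different family of index sets.

Much is inherited. For Theorems \ref{main1} and \ref{main2} the poset
is still a matrix iteration, and the gain is in the verification.
Lemma \ref{mathias} reworks the compactness argument of
\cite{BlassShelah}, and Lemma \ref{hechler} is a form of the
preservation theorem of \cite{BaumDordal}. Systems of iterations
indexed by partial orders, and by families of sets, are studied in
\cite{FFMM} and \cite{Mejia}. From \cite{DS} we take the use of
$\cf(\mathfrak c)$ to bound $\mathfrak h$, the use of products of small
posets to raise $\mathfrak p$, and the plan of making Cohen reals
shatter by giving every real a support of size less than $\kappa$.

\section{Tests for the Mathias and Hechler posets}

We write $P\lessdot P'$ if $P$ is a suborder of $P'$, incompatible
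elements of $P$ are incompatible in $P'$, and dense subsets of $P$ are
predense in $P'$. Models are transitive models of ZFC. We use three
$\sigma$-centered posets. The Cohen poset $\mathcal C$ consists of the
finite partial functions from $\omega$ to $2$.

For a free filter $\mathcal F$, the Mathias poset
$\mathbb M(\mathcal F)$ is $[\omega]^{<\omega}\times\mathcal F$, where
$(t,Y)\leq(s,Z)$ if $s\subseteq t\subseteq s\cup Z$ and $Y\subseteq Z$.
It adds a pseudo-intersection of $\mathcal F$, which no old set splits
if $\mathcal F$ is an ultrafilter. Conditions $(t,Y)$ and $(s,Z)$ are
compatible exactly when
\[
 s\subseteq t\cup Y\quad\text{and}\quad t\subseteq s\cup Z .
\]
We denote this relation by $(t,Y)\parallel(s,Z)$ and use it for
arbitrary $Z\subseteq\omega$. As a property of $Z$, it depends only on
the finite set $Z\cap t$ and passes to supersets.

A \textit{tree with root} $s\in\omega^{<\omega}$ will mean a set
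$T\subseteq\omega^{<\omega}$ of extensions of $s$ that contains $s$, is
closed under those initial segments that extend $s$, and contains
$t^\frown j$ for all but finitely many $j$ whenever $t\in T$. The
Hechler poset $\mathbb D$ is the set of these trees, ordered by
inclusion. Two trees are compatible exactly when they meet, and the
union of the roots in a generic filter is a dominating real.

The construction has two cases. In the \textit{Mathias case} let
$\mathcal H=[\omega]^{<\omega}$, and in the \textit{Hechler case} let
$\mathcal H=[\omega]^{\leq1}$.

\begin{definition}
A set $x\subseteq\omega$ is sparse over a model $M$ if, whenever
$\langle H_n:n\in\omega\rangle\in M$ is a sequence in $\mathcal H$ with
$H_n\cap n=\emptyset$ for all $n$, some $H_n$ is disjoint from $x$.
\end{definition}

Passing to tails, we see that infinitely many $H_n$ are disjoint from
$x$. Taking $H_n=\{\min(b\setminus n)\}$ shows that
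$b\not\subseteq^*x$ for every infinite $b\subseteq\omega$ in $M$. In
the Mathias case, if $x$ is infinite, taking $H_n=[n,g(n)]$ shows that
the function $n\mapsto\min(x\setminus n)$ is not $\leq^*$-below any
$g\in M$.

\begin{definition}
A test for a poset $Q$ is a set $W\subseteq Q\times\mathcal H$ such
that for all $p\in Q$ and $n\in\omega$ there is $(q,H)\in W$ with
$q\leq p$ and $H\cap n=\emptyset$.

Let $Q\in M$ be a suborder of $Q'$ with the same incompatibility
relation, and let $x\subseteq\omega$. We write $Q\lessdot_xQ'$ (over
$M$) if for every test $W\in M$ for $Q$ and every $p\in Q'$ there is
$(q,H)\in W$ such that $q$ is compatible with $p$ and
$H\cap x=\emptyset$.
\end{definition}

Here $M$ will always be the model in which $Q$ was formed. If $D$ is
dense, then $D\times\{\emptyset\}$ is a test. If $W$ is a test, then so
is
\[
 W^n=\{(q,H)\in W:H\cap n=\emptyset\}.
\]
Given sets $x_\gamma\subseteq\omega$ and a finite set $F$ of indices,
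we let $x_F=\bigcup_{\gamma\in F}x_\gamma$.

\begin{lemma}[Mathias case]\label{mathias}
Let $x_\gamma\subseteq\omega$ for $\gamma\in B$, and let $\mathcal T$
be a nonempty chain of subsets of $B$. Let
$\langle M_A:A\in\mathcal T\rangle$ be an increasing family of inner
models with $x_\gamma\in M_A$ for $\gamma\in A$, and let
$\mathcal U_A\in M_A$ be a free ultrafilter of $M_A$. Assume that for
all $A\in\mathcal T$ and all finite $F\subseteq B\setminus A$:
\begin{enumerate}
\item $x_F$ is sparse over $M_A$, and
\item $\mathbb M(\mathcal U_A)\lessdot_{x_{F\cap C}}
 \mathbb M(\mathcal U_C)$ whenever $A\subseteq C\in\mathcal T$.
\end{enumerate}
Then there is a free ultrafilter $\mathcal U$ such that
$\mathbb M(\mathcal U_A)\lessdot_{x_F}\mathbb M(\mathcal U)$ for all
such $A$ and $F$.
\end{lemma}

\begin{proof}
Call $Z\subseteq\omega$ \textit{bad} if there are $A$ and $F$ as above,
a test $W\in M_A$ for $\mathbb M(\mathcal U_A)$, and a finite
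$s\subseteq\omega$, such that no $(q,H)\in W$ satisfies both
$q\parallel(s,Z)$ and $H\cap x_F=\emptyset$. The complement of each
$Y\in\mathcal U_A$ is bad: take $s=F=\emptyset$ and
$W=D\times\{\emptyset\}$, where $D$ is the dense set of conditions
whose first coordinate meets $Y$. So an ultrafilter with no bad member
includes every $\mathcal U_A$ and is as required. To obtain one, it
suffices to show that finitely many bad sets cannot cover $\omega$.

Suppose that $\omega=\bigcup_{i<k}Z_i$, where $(A_i,F_i,W_i,s_i)$
witnesses that $Z_i$ is bad. Let $C$ be the largest of the $A_i$.
Work in $M_C$ and fix $n\in\omega$. For every $f\in k^\omega$ there is
an $i<k$ with $f^{-1}(i)\in\mathcal U_C$. By (2), applied to the test
$W_i^n$, there is $(q,H)\in W_i^n$ such that
\[
 q\parallel(s_i,f^{-1}(i))\quad\text{and}\quad
 H\cap x_{F_i\cap C}=\emptyset .
\]
Each triple $(i,q,H)$ satisfies this for a clopen set of $f$. By
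compactness, finitely many such triples suffice for all
$f\in k^\omega$. Let $H_n$ be the union of their last coordinates, so
that $H_n$ is finite and $H_n\cap n=\emptyset$.

Now leave $M_C$. By (1) there is an $n$ such that $H_n$ is disjoint
from $\bigcup_{i<k}x_{F_i\setminus C}$. Choose $f\in k^\omega$ with
$f^{-1}(i)\subseteq Z_i$ for all $i$. A finite clopen cover of
$k^\omega$ remains a cover in any larger model, so one of the triples
$(i,q,H)$ chosen for $n$ works for $f$. Then $q\parallel(s_i,Z_i)$ and
$H\cap x_{F_i}=\emptyset$, contrary to the choice of the witness for
$Z_i$.
\end{proof}

\begin{lemma}[Hechler case]\label{hechler}
If $x$ is sparse over $M$, then $\mathbb D^M\lessdot_x\mathbb D$.
\end{lemma}

\begin{proof}
Say that $t$ \textit{sees} $S\subseteq\omega^{<\omega}$ if every tree
with root $t$ meets $S$. This is a $\Pi^1_1$ statement, so it is
absolute for $M$ when $S\in M$. Note that $t$ sees $S$ if $t\in S$, or
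if $t^\frown j$ sees $S$ for infinitely many $j$. Given a test
$W\in M$, let $S_H$ be the set of roots of those $q$ with $(q,H)\in W$,
and let $b_t=\{m:t\text{ sees }S_{\{m\}}\}$. The map $t\mapsto b_t$ is
in $M$.

Suppose that the conclusion fails for $W$ and a tree $T$ with root $s$.
Then $T$ misses $S_H$ whenever $H\cap x=\emptyset$, and so
$b_t\subseteq x$ for all $t\in T$. For $t\in T$, the set
$b_t\cup\bigcup\{b_{t^\frown j}:t^\frown j\in T\}$ belongs to $M$,
because $j$ ranges over a cofinite set. Being a subset of $x$, it is
finite. Each $m\notin b_t$ lies in only finitely many
$b_{t^\frown j}$, so $b_{t^\frown j}\subseteq b_t$ for all but finitely
many $j$. We may therefore thin $T$, keeping its root, so that
$b_t\subseteq b_s$ for all $t\in T$. Choose $n$ with $b_s\subseteq n$.
Now $T$ misses $\bigcup\{S_H:H\cap n=\emptyset\}$. But $s$ sees this
set, because $W$ is a test in $M$. This is a contradiction.
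\end{proof}

\section{Forcing along a frame}

In this section $\aleph_1<\kappa<\lambda$ and
$\aleph_1\leq\mu\leq\kappa$ are regular cardinals, and
$\theta\geq\lambda$ is a cardinal with $\theta^{<\mu}=\theta$.

\begin{definition}\label{frame}
A $(\kappa,\lambda)$-frame is a family $\mathcal A$ of $\lambda$ many
bounded subsets of $\lambda$, closed under initial segments, such that:
\begin{enumerate}
\item any fewer than $\kappa$ members of $\mathcal A$ are included in a
 single member, but no member includes $\kappa$,
\item for each $\xi<\lambda$, the family
 $\mathcal A_\xi=\{A\cap\xi:\xi\in A\in\mathcal A\}$ is nonempty and
 well-ordered by inclusion, and
\item every member of $\mathcal A$ is included in
 $I_\xi=\min\mathcal A_\xi$ for some $\xi$.
\end{enumerate}
\end{definition}

By (1) and (2), every $A\in\mathcal A$ with $A\subseteq\xi$ is included
in a member of $\mathcal A_\xi$.

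Fix a frame $\mathcal A$. For each $A\in\mathcal A$ we define a finite
support iteration $P_A$ whose set of coordinates is $A$, and we write
$V_A$ for its generic extension. If $\xi\in A$ and $B=A\cap\xi$, the
iterand at $\xi$ depends only on $\xi$ and $B$. It is the poset
\[
 \mathcal C\times R_\xi\times Q_{\xi,B}\in V_B ,
\]
whose factors are as follows.
\begin{itemize}
\item $\mathcal C$ adds a Cohen subset of $\omega$, denoted $x_\xi$.
\item $R_\xi$ is formed in $V_{I_\xi}$ and does not depend on $B$. It
 is the finite support product of $\theta$ copies of $\mathcal C$, of
 $\mathbb D$, of $\mathbb M(\mathcal U)$ for one free ultrafilter
 $\mathcal U$, and of $\mathbb M(\mathcal F)$ for all free filters
 $\mathcal F$ with fewer than $\mu$ generators.
\item $Q_{\xi,B}$ is formed in $V_B$. In the Hechler case it is
 $\mathbb D$. In the Mathias case it is
 $\mathbb M(\mathcal U_{\xi,B})$, for a free ultrafilter
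 $\mathcal U_{\xi,B}$ to be chosen below.
\end{itemize}
The definition is made by recursion together with the proof of the next
lemma, which ensures that $V_{I_\xi}\subseteq V_B$.

Every iterand is a finite support product of $\sigma$-centered posets,
so $P_A$ is ccc. Also $|P_A|\leq\theta$, by induction. Indeed $R_\xi$
has $\theta^{<\mu}=\theta$ factors, so we can code conditions of the
iterand by countable subsets of $\theta\times\omega$. We use only nice
names for these codes, and such names are countable. We regard $p(\xi)$
as the trivial condition when $\xi\notin\dom(p)$.

\begin{lemma}\label{induction}
The construction can be carried out so that, for all $A\subseteq B$ in
$\mathcal A$, $P_A$ is a suborder of $P_B$ with the same
incompatibility relation, and
\begin{itemize}
\item[$(*)$] if $F\subseteq B\setminus A$ is finite, $W$ is a test for
 $P_A$, and $p\in P_B$, then there are $(q,H)\in W$ and $r\leq p,q$ in
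 $P_B$ such that $r\Vdash H\cap\dot x_F=\emptyset$.
\end{itemize}
Consequently $P_A\lessdot P_B$, and $P_B$ forces that each such $x_F$
is sparse over $V_A$.
\end{lemma}

\begin{proof}
The two consequences follow by applying $(*)$ to the tests
$D\times\{\emptyset\}$ and
$\{(q,H):(\exists n)\ q\Vdash H=\dot H_n\}$, where $D\subseteq P_A$ is
dense and $\langle\dot H_n:n\in\omega\rangle$ is a $P_A$-name for a
sequence as in the definition of sparse. We treat the sets
$A\subseteq B\subseteq\delta$ by induction on $\delta<\lambda$. The
case $\delta=0$ is trivial.

Let $\delta$ be a limit. Order and incompatibility agree because
supports are finite. For $(*)$, choose $\eta<\delta$ with
$F\cup\dom(p)\subseteq\eta$. The set $\{(q\res\eta,H):(q,H)\in W\}$ is
a test for $P_{A\cap\eta}$. So there are $(q,H)\in W$ and
$r'\leq p,q\res\eta$ in $P_{B\cap\eta}$ forcing
$H\cap\dot x_F=\emptyset$. Let $r=r'\cup q\res[\eta,\delta)$.

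Let $\delta=\xi+1$. We first arrange that, for $A'\subseteq B'$ in
$\mathcal A_\xi$ and finite $F\subseteq B'\setminus A'$,
\begin{equation}\tag{$\dagger$}
 Q_{\xi,A'}\lessdot_{x_F}Q_{\xi,B'}\quad\text{holds in }V_{B'}.
\end{equation}
This is trivial if $A'=B'$. By induction $x_F$ is sparse over $V_{A'}$,
so in the Hechler case $(\dagger)$ is Lemma \ref{hechler}. In the
Mathias case, choose names for the $\mathcal U_{\xi,B'}$ by recursion
on $B'\in\mathcal A_\xi$. The first is arbitrary. Each later one is
given by Lemma \ref{mathias}, applied in $V_{B'}$ to the chain of
predecessors of $B'$.

Now let $A\subseteq B\subseteq\xi+1$, and put $A'=A\cap\xi$ and
$B'=B\cap\xi$. We may assume that $\xi\in B$.

Suppose that $\xi\notin A$. Then $P_A\lessdot P_{B'}\lessdot P_B$. For
$(*)$, extend $p$ so that $p\res\xi$ decides the first coordinate
$\sigma\in\mathcal C$ of $p(\xi)$, and choose $n$ with
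$\dom(\sigma)\subseteq n$. The inductive hypothesis, applied to
$F\cap\xi$, $W^n$ and $p\res\xi$, gives $(q,H)\in W^n$ and
$r'\in P_{B'}$. Let $r$ be $r'$ followed by $p(\xi)$, with $\sigma$
replaced by $\sigma\cup(H\times\{0\})$.

Suppose that $\xi\in A$. Then $A',B'\in\mathcal A_\xi$ and
$F\subseteq B'\setminus A'$. Order and incompatibility agree because
$P_{A'}\lessdot P_{B'}$ and, by $(\dagger)$, they agree for the last
iterands. For $(*)$, let $G$ be $P_{B'}$-generic with $p\res\xi\in G$.
Write the value of $p(\xi)$ as $(c,u)$, where
$c\in\mathcal C\times R_\xi$ and $u\in Q_{\xi,B'}$. Let $W'$ be the set
of pairs $(v,H)$ for which there is $(q,H)\in W$ such that
$q\res\xi\in G$ and $q(\xi)$ has a value $(d,v)$ with $d\leq c$.
Since $c\in V_{A'}$, we have $W'\in V_{A'}$. By the genericity of
$G\cap P_{A'}$, it is a test for $Q_{\xi,A'}$. Applying $(\dagger)$ to
$W'$ and $u$, we get $(q,H)\in W$ such that $q\res\xi\in G$, the values
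of $q(\xi)$ and $p(\xi)$ are compatible, and $H\cap x_F=\emptyset$.
Some $r'\in G$ below $p\res\xi$ and $q\res\xi$ forces this. Let $r$ be
$r'$ followed by a name for a common extension of $p(\xi)$ and
$q(\xi)$.
\end{proof}

\begin{proposition}\label{values}
The poset $P=\bigcup_{A\in\mathcal A}P_A$ is ccc and forces the
following.
\begin{enumerate}
\item Every sequence of fewer than $\kappa$ reals lies in some $V_A$.
\item For $A\in\mathcal A$, the set $x_\xi$ is sparse over $V_A$ if
 $\xi\notin A$, and is Cohen over $V_A$ if $A\subseteq\xi$.
\item $\mathfrak c=\theta$ and $\mathfrak p\geq\mu$.
\item In the Mathias case, $\mathfrak b=\kappa$ and
 $\mathfrak s=\lambda$.
\item In the Hechler case, $\mathfrak s=\kappa$ and
 $\mathfrak b=\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The union is directed, so $P_A\lessdot P$ for all $A$. Any fewer than
$\kappa$ conditions lie in a single $P_A$. As $\kappa>\aleph_1$, this
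shows that $P$ is ccc, and (1) follows by taking nice names. The first
half of (2) is Lemma \ref{induction}, applied to any
$B\supseteq A\cup\{\xi\}$. The second half holds because $x_\xi$ is
Cohen over $V_B$ for every $B\in\mathcal A_\xi$.

We have $\mathfrak c=\theta$ because
$|P|\leq\theta=\theta^{\aleph_0}$ and $R_0$ adds $\theta$ Cohen reals.
By (1) and Definition \ref{frame}(3), every sequence of fewer than
$\kappa$ reals lies in some $V_{I_\xi}$. The factors of $R_\xi$
therefore ensure that $\mathfrak p\geq\mu$ and
$\mathfrak b,\mathfrak s\geq\kappa$. By (1) and (2), the Cohen reals
$x_\xi$ $(\xi<\lambda)$ witness that
$\mathfrak b,\mathfrak s\leq\lambda$.

Given fewer than $\lambda$ reals, place each of them in some $V_A$, and
choose $\xi<\lambda$ that includes all these sets $A$. Each of the
reals then lies in $V_B$ for some $B\in\mathcal A_\xi$. The generic
real of $Q_{\xi,B}$ is the same for all $B\in\mathcal A_\xi$, since it
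is determined by the conditions in $Q_{\xi,I_\xi}$. In the Mathias case
none of the given sets splits it, so $\mathfrak s=\lambda$. In the
Hechler case it dominates all the given functions, so
$\mathfrak b=\lambda$.

Finally, every real lies in some $V_A$, and there is a
$\gamma\in\kappa\setminus A$. By (2), $x_\gamma$ is sparse over $V_A$.
In the Mathias case it follows that the functions
$n\mapsto\min(x_\gamma\setminus n)$, for $\gamma<\kappa$, form an
unbounded family, so $\mathfrak b=\kappa$. In the Hechler case the
definition of the posets does not refer to the sets $x_\gamma$, and the
proof of Lemma \ref{induction}, with $H\times\{1\}$ in place of
$H\times\{0\}$, applies equally to their complements. Thus both
$x_\gamma$ and $\omega\setminus x_\gamma$ are sparse over $V_A$, and
$x_\gamma$ splits every infinite subset of $\omega$ in $V_A$. Hence
$\mathfrak s=\kappa$.
\end{proof}

\section{The models in which $\mathfrak h,\mathfrak b,\mathfrak s$
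are distinct}

Assume GCH. Fix uncountable regular cardinals $\mu<\kappa<\lambda$ and
a cardinal $\theta>\lambda$ with $\cf(\theta)=\mu$, so that
$\theta^{<\mu}=\theta$. Using ordinal arithmetic, let
\[
 L_\alpha=\{\kappa\cdot\zeta+\beta:\zeta<\lambda,\ \beta<\alpha\},
 \qquad
 \mathcal A=\{L_\alpha\cap\eta:\alpha<\kappa,\ \eta<\lambda\}.
\]
This is a $(\kappa,\lambda)$-frame. Clause (1) of Definition
\ref{frame} holds because $\kappa$ and $\lambda$ are regular and
$\alpha\notin L_\alpha$. For $\xi=\kappa\cdot\zeta+\beta$ with
$\beta<\kappa$ we have
$\mathcal A_\xi=\{L_\alpha\cap\xi:\beta<\alpha<\kappa\}$, which gives
(2). Clause (3) holds because
$L_\alpha\cap\eta\subseteq I_{\kappa\cdot\eta+\alpha}$.

\begin{theorem}[Dow and Shelah]\label{main1}
In some ccc extension, $\mathfrak p=\mathfrak h=\mu$,
$\mathfrak b=\kappa$, $\mathfrak s=\lambda$ and $\mathfrak c=\theta$.
\end{theorem}

\begin{proof}
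Apply the Mathias case of Proposition \ref{values} to $\mathcal A$, and
note that
$\mu\leq\mathfrak p\leq\mathfrak h\leq\cf(\mathfrak c)=\mu$.
\end{proof}

\begin{theorem}[Dow and Shelah]\label{main2}
In some ccc extension, $\mathfrak p=\mathfrak h=\mu$,
$\mathfrak s=\kappa$, $\mathfrak b=\lambda$ and $\mathfrak c=\theta$.
\end{theorem}

\begin{proof}
Argue in the same way with the Hechler case.
\end{proof}

\section{On $(\kappa,\kappa^+)$-shattering families}

\begin{definition}[\cite{DS}]
A family $\{x_\xi:\xi<\lambda\}\subseteq[\omega]^\omega$ is
$(\kappa,\lambda)$-shattering if each $b\in[\omega]^\omega$ satisfies
$b\subseteq^*x_\xi$ for fewer than $\kappa$ many $\xi$, and has finite
intersection with $x_\xi$ for fewer than $\lambda$ many $\xi$.
\end{definition}

When $\mathfrak s=\lambda$, such a family is also \textit{strongly}
$(\kappa,\lambda)$-shattering in the sense of \cite{DS}, that is, it
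has no splitting subfamily of size less than $\lambda$. To obtain one
we only need a frame whose members are small.

\begin{lemma}\label{small}
If $\kappa>\aleph_1$ is regular and $2^\kappa=\kappa^+$, then there is
a $(\kappa,\kappa^+)$-frame
$\mathcal A\subseteq[\kappa^+]^{<\kappa}$.
\end{lemma}

\begin{proof}
List $[\kappa^+]^{<\kappa}$, with repetitions, as
$\{E_\xi:\xi<\kappa^+\}$ so that $E_\xi\subseteq\xi$. Fix injections
$e_\xi:\xi\to\kappa$, and for $\alpha<\kappa$ put
$E_{\xi,\alpha}=E_\xi\cup\{\gamma<\xi:e_\xi(\gamma)<\alpha\}$. Let
\[
 \mathcal A=\{A\in[\kappa^+]^{<\kappa}:
 (\forall\xi\in A)(\exists\alpha<\kappa)\ A\cap\xi=E_{\xi,\alpha}\}.
\]
This family is closed under initial segments. We check that every
$X_0\in[\kappa^+]^{<\kappa}$ is included in a member. Given $X_n$,
choose $\alpha_n<\kappa$ above all earlier $\alpha_m$ and above
$e_\xi(\gamma)$ for all $\gamma<\xi$ in $X_n$, and let
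$X_{n+1}=X_n\cup\bigcup_{\xi\in X_n}E_{\xi,\alpha_n}$. Put
$A=\bigcup_nX_n$ and $\alpha=\sup_n\alpha_n$. Then $|A|<\kappa$ and
$A\cap\xi=E_{\xi,\alpha}$ for all $\xi\in A$, so $A\in\mathcal A$.

It follows that $|\mathcal A|=\kappa^+$, that clause (1) of Definition
\ref{frame} holds, and that each $\mathcal A_\xi$ is nonempty. Clause
(2) holds because
$\mathcal A_\xi\subseteq\{E_{\xi,\alpha}:\alpha<\kappa\}$, and (3)
because $E_\xi\subseteq I_\xi$.
\end{proof}

\begin{theorem}[Dow and Shelah]\label{main3}
Assume GCH, and let $\kappa>\aleph_1$ and $\theta>\kappa^+$ be regular.
In some ccc extension, $\mathfrak p=\mathfrak h=\kappa$,
$\mathfrak s=\kappa^+$, $\mathfrak c=\theta$, and there is a
$(\kappa,\kappa^+)$-shattering family.
\end{theorem}

\begin{proof}
Apply the Mathias case of Proposition \ref{values} to the frame of
Lemma \ref{small}, with $\mu=\kappa$ and $\lambda=\kappa^+$. Then
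$\mathfrak s=\kappa^+$, $\mathfrak c=\theta$ and
$\kappa\leq\mathfrak p\leq\mathfrak h\leq\mathfrak b=\kappa$. Any
infinite $b\subseteq\omega$ lies in some $V_A$. By Proposition
\ref{values}(2), $b\subseteq^*x_\xi$ implies $\xi\in A$, and
$b\cap x_\xi$ is infinite whenever $A\subseteq\xi$. Since $|A|<\kappa$,
the family $\{x_\xi:\xi<\kappa^+\}$ is $(\kappa,\kappa^+)$-shattering.
\end{proof}

The theorem does not prescribe $\mathfrak b$, and here the two models
differ. Ours has $\mathfrak b=\kappa$, while the Laver reals of
\cite{DS} make $\mathfrak b=\kappa^+$.

\section{Questions}

Dow and Shelah ask in \cite{DS}*{Section 6} whether
$\omega_1<\mathfrak h<\mathfrak b<\mathfrak s$ and
$\omega_1<\mathfrak h<\mathfrak s<\mathfrak b$ can hold with
$\mathfrak c$ regular. For the second ordering this follows from the
main theorem of \cite{GKMSsplit}. Although it is not needed above, we
record that the submodel method of Goldstern, Kellner, Mej\'ia and
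Shelah \cite{GKMS}*{Section 6} gives both.

\begin{proposition}
Theorems \ref{main1} and \ref{main2} hold for every cardinal
$\theta\geq\lambda$ with $\cf(\theta)\geq\mu$.
\end{proposition}

\begin{proof}
Build $P$ from the same frame, with $\theta^+$ in place of $\theta$.
Take an increasing chain $\langle N_i:i<\mu\rangle$ of elementary
submodels of a large $H(\chi)$, each of size $\theta$ and closed under
sequences of length less than $\mu$, such that $N_i\in N_{i+1}$,
$\theta\subseteq N_0$, and the construction of $P$ is in $N_0$. Their
union $N$ is closed under such sequences too. Since $P$ is ccc,
$P\cap N_i\lessdot P\cap N\lessdot P$, and the nice $(P\cap N)$-names
for reals are the nice $P$-names for reals that lie in $N$. The same
holds for each $N_i$. Let $G$ be $P$-generic and work in $V[G\cap N]$.

Here $\mathfrak c=\theta$, since $N$ has size $\theta$ and contains
names for $\theta$ distinct Cohen reals. Closure and elementarity give
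$\mathfrak p\geq\mu$. The values of $\mathfrak b$ and $\mathfrak s$
were witnessed in Proposition \ref{values} by the sets $x_\xi$, the
generic reals of the $Q_{\xi,B}$, and one dominating and one unsplit
real from each $R_\xi$. These $\lambda$ many reals have names in $N$,
so they witness the same values here.

For $\mathfrak h\leq\mu$ we use an argument of Blass \cite{Bla89}. Let
$D_i$ be the open set of those members of $[\omega]^\omega$ that have
no infinite subset in $M_i=V[G\cap N_i]$. Every real lies in some
$M_i$, so $\bigcap_{i<\mu}D_i=\emptyset$. As $P$ adds $\theta^+$ reals,
elementarity gives a $z\in2^\omega$ in $M_{i+1}\setminus M_i$. Given an
infinite $a\subseteq\omega$ in $M_i$, identify it with $2^{<\omega}$ by
a bijection in $M_i$. The initial segments of $z$ then form a subset of
$a$ that belongs to $D_i$. Thus each $D_i$ is dense.
\end{proof}

In a frame, each $\xi<\lambda$ is the union of the chain
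$\mathcal A_\xi$. So a $(\kappa,\lambda)$-frame can consist of sets of
size less than $\kappa$ only if $\lambda=\kappa^+$, and our method does
not settle the following.

\begin{question}[\cite{DS}]
Can a strongly $(\kappa,\lambda)$-shattering family exist for regular
$\kappa$ and $\lambda$ with $\kappa^+<\lambda$?
\end{question}

\end{document}
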